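\documentclass[twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{\sc Definitions}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{noname}[theorem]{}
\def\ot{\otimes}
\def\eps{\varepsilon}
\def\Id{\mathrm{Id}}
\def\gr{\operatorname{gr}}
\def\ab{\mathrm{ab}}
\def\X{\mathbb{X}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\jj{\mathfrak{j}}
\begin{document}

\title{Formally Smooth Hopf Algebras and Virtual Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the finitely generated connected cocommutative Hopf algebras, over an algebraically closed field of characteristic $p>0$, that are formally smooth or, equivalently, hereditary. They are exactly those obtained from a Hopf algebra that is free as an algebra by finitely many extensions with semisimple quotients. This is a counterpart for formal groups of Dunwoody's theorem on hereditary group algebras. In particular, a finitely generated restricted Lie algebra has restricted cohomological dimension at most one if and only if it is obtained from a free one by successive extensions by tori. For finitely generated algebras, this proves a conjecture of Zusmanovich apart from its requirement that the extensions split, and it proves in full the virtual freeness that he predicted. We also show that finite generation cannot be omitted.
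\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Formally smooth (or quasi-free) algebras are those whose homomorphisms can be lifted through nilpotent extensions. Their theory was developed by J. Cuntz and D. Quillen in \cite{CQ}. Free algebras and separable algebras are the basic examples. A Hopf algebra $H$ is formally smooth exactly when it is hereditary, and exactly when its augmentation ideal is projective \cite[Proposition 5.5]{Ar}. Thus the formally smooth Hopf algebras are those of cohomological dimension at most one. For group algebras they are described by the theorem of M. J. Dunwoody \cite{Du}, which extends those of J. Stallings and R. Swan \cite{St,Swan}. If $G$ is finitely generated and $K$ has characteristic $p$, then $KG$ is formally smooth if and only if $G$ has a free subgroup of finite index and no element of order $p$.

Over an algebraically closed field, every cocommutative Hopf algebra is the smash product of a connected one with a group algebra. Much less is known about the connected factor. N. Bourbaki asked whether a Lie algebra of cohomological dimension one is free \cite[Ch. II, \S2, footnote to Exercise 9]{Bo}. G. L. Feldman showed that this holds for two generators \cite{Fe}. A. A. Mikhalev, U. U. Umirbaev and A. A. Zolotykh found a counterexample in characteristic $p>2$, and conjectured a positive answer for restricted Lie algebras \cite{MUZ}. As P. Zusmanovich pointed out in \cite{Zu}, this conjecture should be read with restricted cohomology, and then tori must be taken into account, because their restricted enveloping algebras are semisimple. In the last section of \cite{Zu} he conjectured that every restricted Lie algebra of restricted cohomological dimension one is built from a free one by successive split extensions involving finite dimensional tori. He singled out the consequence that there should be a free restricted subalgebra of finite codimension. The evidence given there concerns finite dimensional and abelian subalgebras.
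\medskip

In this paper we prove a virtual freeness theorem for all finitely generated connected cocommutative Hopf algebras $H$ over an algebraically closed field $K$ of characteristic $p>0$. We do not assume that $H$ is generated by primitive elements. We show that $H$ is formally smooth if and only if there is a subnormal series of Hopf subalgebras
\[
H=H_0\supseteq H_1\supseteq\cdots\supseteq H_n
\]
whose factors are semisimple of dimension $p$ and whose last term is a free algebra. Equivalently, $H$ is a separable extension of a Hopf subalgebra that is a free algebra (Theorem \ref{main}). It follows that a finitely generated restricted Lie algebra has restricted cohomological dimension at most one if and only if it is obtained from a free one by successive extensions by tori (Theorem \ref{restricted}). It then has a free restricted ideal of finite codimension. We also find that, for finitely generated Lie algebras in characteristic $p$, the answer to Bourbaki's question is positive up to finite codimension (Corollary \ref{ordinary}).

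Two limitations should be noted. Without finite generation, both our theorem and Zusmanovich's conjecture are false (Example \ref{torus}). Moreover, we do not prove that the series can be chosen with split extensions (Remark \ref{split}).
\medskip

Section \ref{sec:prelim} collects the facts we need on connected Hopf algebras, separable extensions and characters. In Section \ref{sec:char} we show that a nontrivial Hopf algebra in our class has a nontrivial character. The proof uses a variant, for infinite dimensional Lie algebras, of Quillen's computation of the $K$-theory of an enveloping algebra \cite[\S6]{Qu}.

Section \ref{sec:bounded} contains the main tool. We filter $H$ and observe that the splittings provided by formal smoothness raise degrees by a bounded amount, with one bound for all Hopf subalgebras. A Hopf subalgebra with no nonscalar element of small degree is then free (Proposition \ref{free}). For an arbitrary Hopf subalgebra, the infinite lifting procedure of Cuntz and Quillen stops after finitely many steps on each element. This reduces the subalgebra to the part generated in small degrees (Proposition \ref{retract}).

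In Section \ref{sec:separate} we use this reduction to show that characters detect the part of small degree. In Section \ref{sec:main} we remove that part by passing repeatedly to kernels of characters. Examples are given in Section \ref{sec:ex}.
\medskip

\noindent\textbf{Preliminaries and Notation.} The field $K$ is algebraically closed of characteristic $p>0$, and $\ot=\ot_K$. Modules are left modules unless otherwise stated. We write $\Delta(h)=h_1\ot h_2$, $S$ for the antipode and $H^+=\ker\eps$. A Hopf algebra is \emph{connected} if its coradical is $K$, and \emph{finitely generated} if it is so as an algebra. A \emph{character} is an algebra map to $K$; it is \emph{trivial} on a subspace if it agrees there with $\eps$. The function algebra of a finite group $\Gamma$ is $K^\Gamma$. Ordinary and restricted enveloping algebras are denoted by $U(-)$ and $u(-)$. Free algebras of rank zero are allowed.

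\section{Preliminary results}\label{sec:prelim}

\begin{noname}\textbf{Filtrations.}
All filtrations $F_nV$ are increasing and exhaustive, with $F_nV=0$ for $n<0$. The \emph{degree} $|v|$ of $v\neq0$ is the least $n$ with $v\in F_nV$. Subspaces, quotients and tensor products carry the induced filtrations. A linear map $f:V\to W$ has \emph{degree at most $c$} if $f(F_nV)\subseteq F_{n+c}W$ for all $n$. It is a \emph{strict surjection} if $f(F_nV)=F_nW$ for all $n$.

A module $M$ over a filtered algebra $N$ is \emph{filtered free} if it has a basis $(b_i)$ with $F_nM=\bigoplus_i (F_{n-|b_i|}N)b_i$. A module map of degree at most $c$ defined on such an $M$ lifts, with degree at most $c$, through any strict surjection of modules. The same applies to bimodules.

By a \emph{Hopf filtration} on $H$ we mean a filtration with $F_0H=K$ for which the multiplication and the comultiplication have degree at most $0$. Then $S=\sum_j(\eps-\Id)^{*j}$ also has degree at most $0$. The coradical filtration of a connected Hopf algebra is an example. In a connected Hopf algebra, the subalgebra generated by a subcoalgebra is a Hopf subalgebra.
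\end{noname}

\begin{lemma}\label{basis}
Let $H$ have a Hopf filtration and let $N$ be a Hopf subalgebra. Then $H$ is a filtered free left (and right) $N$-module, with a basis consisting of $1$ and of elements of $H^+$. In particular, there is an $N$-linear retraction $H^+\to N^+$ of degree at most $0$.
\end{lemma}

\begin{proof}
The algebra $\gr N$ is a graded Hopf subalgebra of the connected graded Hopf algebra $\gr H$. By \cite[Theorem 4.4]{MM}, $\gr H$ is free over it, with a homogeneous basis containing $1$. Lift the other basis elements to $H^+$ and use induction on the degree. The retraction is the coefficient of $1$.
\end{proof}

\begin{noname}\label{kernels}\textbf{Hopf kernels.}
Let $\pi:H\to Q$ be a surjection of connected cocommutative Hopf algebras. Its \emph{Hopf kernel}
\[
N=\{h\in H\mid h_1\ot\pi(h_2)=h\ot1\}
\]
is a Hopf subalgebra, stable under the adjoint action $h\rhd y=h_1yS(h_2)$. One has $\ker\pi=N^+H=HN^+$, and $H\simeq N\ot Q$ as a left $N$-module and right $Q$-comodule; see \cite{Ne,Ma}. A subcoalgebra of $H$ lies in $N$ if and only if $\pi$ agrees with $\eps$ on it.
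\end{noname}

\begin{lemma}\label{fg}
In the situation of \ref{kernels}, if $H$ is finitely generated and $Q$ is finite dimensional, then $N$ is finitely generated.
\end{lemma}

\begin{proof}
The module $H^+$ is finitely generated over $H$, hence over $N$. So is its direct summand $N^+$. Therefore $N^+=NA^+$ for some finitely generated Hopf subalgebra $A\subseteq N$. By Lemma \ref{basis}, $N$ is a free right $A$-module with a basis containing $1$. Its rank is $\dim N/NA^+=1$, so $N=A$.
\end{proof}

\begin{noname}\label{fs}\textbf{Formal smoothness and separability.}
An algebra $A$ is \emph{formally smooth} if every algebra map $A\to R/J$, with $J$ a nilpotent ideal, lifts to $R$. By \cite[Proposition 5.5]{Ar}, a Hopf algebra $H$ is formally smooth if and only if $H^+$ is a projective $H$-module, if and only if $H$ is hereditary. For $H=u(L)$ this says that $L$ has restricted cohomological dimension at most one. By Lemma \ref{basis}, Hopf subalgebras of a connected formally smooth Hopf algebra are formally smooth.

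A ring extension $N\subseteq H$ is \emph{separable} if the multiplication $H\ot_NH\to H$ has an $H$-bilinear section. Equivalently, restriction of scalars is a separable functor \cite[Proposition 1.3]{NVV}. Separability is transitive, and it makes every $H$-module $M$ a direct summand of $H\ot_NM$.
\end{noname}

The next lemma is a standard form of Maschke's theorem.

\begin{lemma}\label{maschke}
Let $H$ be a connected cocommutative Hopf algebra.

1) If $N$ is the Hopf kernel of a surjection onto a finite dimensional semisimple Hopf algebra, then $N\subseteq H$ is separable.

2) If $H$ is separable over a formally smooth Hopf subalgebra $N$, then $H$ is formally smooth.
\end{lemma}

\begin{proof}
1) The map $H\to H\ot_NH$, $h\mapsto h_1\ot S(h_2)$, vanishes on $HN^+$. Choose $h$ lifting a left integral of the quotient, with $\eps(h)=1$. Then $h_1S(h_2)=1$ and, for $a\in H$,
\[
ah_1\ot S(h_2)=(a_1h)_1\ot S((a_1h)_2)a_2=h_1\ot S(h_2)a
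\]
in $H\ot_NH$. This element defines the section.

2) The $N$-module $H^+$ is projective, as a submodule of a free module over a hereditary ring. Hence $H\ot_NH^+$ and its summand $H^+$ are projective over $H$.
\end{proof}

\begin{noname}\label{characters}\textbf{Characters.}
Call a Hopf algebra \emph{admissible} if it is finitely generated, connected, cocommutative and formally smooth. Finitely generated Hopf subalgebras of an admissible Hopf algebra are admissible.

Let $H$ be admissible and let $H^{\ab}$ be its largest commutative quotient algebra. This is a finitely generated Hopf algebra. It has the lifting property for nilpotent extensions of commutative algebras, so it is smooth and, in particular, reduced. Thus
\[
\X(H):=\operatorname{Spec}H^{\ab}
\]
is a smooth commutative unipotent algebraic group, whose $K$-points are the characters of $H$. Every character has $p$-power order. The cotangent space at the identity is $H^+/(H^+)^2$, so $\X(H)$ is finite if and only if $H^+=(H^+)^2$.

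A finite group $\Gamma$ of characters gives a surjection of Hopf algebras $H\to K^\Gamma$. We denote its Hopf kernel by $H_\Gamma$; it is admissible by Lemma \ref{fg}. A subcoalgebra lies in $H_\Gamma$ if and only if all the elements of $\Gamma$ are trivial on it. If $\Gamma$ has order $p$, then $K^\Gamma\simeq K[x]/(x^p-x)$ with $x$ primitive.
\end{noname}

\section{Existence of characters}\label{sec:char}

We begin with ordinary enveloping algebras. For finite dimensional $\g$, the first assertion below is contained in \cite[\S6, Theorem 7]{Qu}, whose use of the Rees algebra we follow.

\begin{lemma}\label{stably}
Let $\g$ be any Lie algebra, let $U=U(\g)$ and let $P$ be a finitely generated projective $U$-module. Then $P$ is stably free, and $K\ot_UP\neq0$ if $P\neq0$.
\end{lemma}

\begin{proof}
Let $(U_n)$ be the Poincar\'e--Birkhoff--Witt filtration and let $R=\bigoplus_nU_n\tau^n\subseteq U[\tau]$. Then $R_0=K$, the element $\tau$ is central and regular, and $R/\tau R$ is the symmetric algebra of $\g$. Call a graded module \emph{perfect} if it has a finite resolution by finitely generated graded projective modules. Over $R$ the latter are free. Perfect modules are closed under direct summands. If two terms of a short exact sequence are perfect, so is the third.

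A finitely presented graded $R/\tau R$-module is extended from a polynomial ring in finitely many variables. By Hilbert's syzygy theorem it is perfect over $R/\tau R$, and hence over $R$. More generally, a finitely presented graded $R$-module $T$ with $\tau^dT=0$ is perfect. Indeed, $T/\tau T$ is perfect, so the kernel $\tau T$ of $T\to T/\tau T$ is finitely presented, and we use induction on $d$.

Write $P=U^nE$, where $E$ is an idempotent matrix with entries in $U_d$. Put
\[
\widetilde E=E\tau^d,\qquad M=R^n\widetilde E,\qquad M'=R^n(\tau^d-\widetilde E).
\]
Right multiplication by $\widetilde E$ is $\tau^d$ on $M$ and zero on $M'$, so $M\cap M'=0$. The module $R^n/(M\oplus M')$ is finitely presented and killed by $\tau^d$. Therefore $M\oplus M'$, and hence $M$, is perfect. Inverting $\tau$ and taking the component of degree zero gives a finite free resolution of $P$. Thus $P\oplus U^a\simeq U^b$ for some $a,b$.

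If $K\ot_UP=0$, then $a=b$. By a theorem of Cohn \cite{Co}, $U$ embeds in a division ring $D$. Counting dimensions gives $D\ot_UP=0$. Since $P$ embeds in $D\ot_UP$, we get $P=0$.
\end{proof}

\begin{lemma}\label{liechar}
Let $L\neq0$ be a restricted Lie algebra such that $u(L)$ is admissible. Then $u(L)$ has a nontrivial character.
\end{lemma}

\begin{proof}
Suppose it has none. Then $u(L)^{\ab}=K$, because this algebra is reduced. Hence $\g=[L,L]$ generates $L$ as a restricted Lie algebra. The rule $[x^{[p]},y]=(\operatorname{ad}x)^p(y)$ then gives $\g=[\g,\g]$.

Let $E$ be the restricted Lie subalgebra of $U(\g)$ generated by $\g$, so that $u(E)=U(\g)$. The inclusion $\g\subseteq L$ extends to a restricted surjection $E\to L$. Its kernel $Z$ satisfies $[Z,\g]\subseteq Z\cap\g=0$, so it is central in $U(\g)$. As $K$ is perfect, $Z^p=\{z^p\mid z\in Z\}$ is a restricted ideal of $E$.

Now $E/Z^p$ is an extension of $L$ by the trivial module $Z/Z^p$, with zero $p$-map on the kernel. Such extensions are classified by $\operatorname{Ext}^2_{u(L)}(K,Z/Z^p)$ \cite{Ho}, and this group is zero. So $E/Z^p\simeq L\times Z/Z^p$. The projection onto the abelian factor $Z/Z^p$ kills $\g=[\g,\g]$, which generates $E$. Hence $Z=Z^p$. A nonzero element of $Z$ of least Poincar\'e--Birkhoff--Witt degree cannot lie in $Z^p$, so $Z=0$.

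Therefore $u(L)=U(\g)$. Its augmentation ideal $P$ is nonzero, finitely generated and projective, and $K\ot_{U(\g)}P=\g/[\g,\g]=0$. This contradicts Lemma \ref{stably}.
\end{proof}

\begin{proposition}\label{onechar}
Every admissible Hopf algebra $H\neq K$ has a nontrivial character.
\end{proposition}

\begin{proof}
Let $V:H\to H$ be the Verschiebung, defined by $f(V(h))^p=f^p(h)$ for $f\in H^*$. It is a $p^{-1}$-semilinear endomorphism of the Hopf algebra $H$. A connected cocommutative Hopf algebra whose augmentation ideal is killed by $V$ is the restricted enveloping algebra of its primitive elements; see \cite[\S13.2]{Sw}.

Since $H$ is connected, each element of $H^+$ is killed by a power of $V$. Since $H$ is finitely generated, there is a least $r\geq1$ with $V^r(H)=K$. Then $A=V^{r-1}(H)$ is a nontrivial finitely generated Hopf subalgebra of $H$ with $V(A^+)=0$. By Lemma \ref{liechar}, $A$ has a nontrivial character $\chi$. The map $h\mapsto\chi(V^{r-1}(h))^{p^{r-1}}$ is a nontrivial character of $H$.
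\end{proof}

\section{Formal smoothness with bounded degrees}\label{sec:bounded}

\begin{noname}\label{filtration}
In this section and the next, $H$ is a fixed admissible Hopf algebra. Choose a finite dimensional subcoalgebra $C\ni1$ that generates $H$. Let $(C_i)$ be its coradical filtration and put
\[
F_nH=\sum_{i_1+\cdots+i_r\leq n}C_{i_1}\cdots C_{i_r}.
\]
This is a Hopf filtration by finite dimensional subcoalgebras. Every Hopf subalgebra $N$ is given the induced filtration $F_nN=N\cap F_nH$.
\end{noname}

\begin{lemma}\label{control}
There is an integer $e\geq1$ with the following property. For every Hopf subalgebra $N\subseteq H$ there are a filtered free $N$-module $M$ and $N$-linear maps $\alpha:N^+\to M$ and $\beta:M\to N^+$, of degrees at most $e$ and $0$ respectively, such that $\beta\alpha=\Id$.
\end{lemma}

\begin{proof}
Choose a basis $(v_i)$ of $C\cap H^+$ adapted to the coradical filtration. Let $M$ be the filtered free $H$-module on elements $b_i$, where $|b_i|$ is the coradical degree of $v_i$. The map $M\to H^+$, $b_i\mapsto v_i$, is a strict surjection. It has an $H$-linear section $\alpha$, because $H^+$ is projective. Choose $e\geq1$ with $\alpha(v_i)\in F_{|b_i|+e}M$ for the finitely many indices $i$. Then $\alpha$ has degree at most $e$.

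By Lemma \ref{basis}, $M$ is filtered free over any Hopf subalgebra $N$. Restrict $\alpha$ to $N^+$, and let $\beta$ be the composition of $M\to H^+$ with the retraction $H^+\to N^+$.
\end{proof}

\begin{noname}\label{coefficients}
We fix such an $e$. By lifting $\beta$, we see that every strict surjection of $N$-modules onto $N^+$ has a section of degree at most $e$.

Let $X\subseteq N^+\setminus\{0\}$ be a set whose leading terms generate the algebra $\gr N$. The filtered free module on $X$ maps strictly onto $N^+$. Hence there are $N$-linear maps $s_x:N^+\to N$ such that, for every $a\in N^+$,
\begin{equation}\label{fox}
a=\sum_{x\in X}s_x(a)\,x,\qquad |s_x(a)|+|x|\leq|a|+e\quad\text{whenever }s_x(a)\neq0,
\end{equation}
the sum being finite. By linearity, $s_x$ maps $(N^+)^{j+1}$ into $(N^+)^j$.
\end{noname}

\begin{proposition}\label{free}
Let $N\subseteq H$ be a Hopf subalgebra with $F_eN=K$, and let $X$ be as in \ref{coefficients}. Then $N$ is the free algebra on a subset of $X$. This subset is finite if $N$ is finitely generated.
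\end{proposition}

\begin{proof}
Every nonzero element of $N^+$ has degree at least $e+1$. So (\ref{fox}) shows that, for $a\in(N^+)^2$, both factors of each nonzero term $s_x(a)x$ have degree less than $|a|$. It follows by induction that nonzero elements of $(N^+)^j$ have degree at least $j$. Thus $\bigcap_j(N^+)^j=0$.

Choose $Y\subseteq X$, one degree at a time, so that for each $n$ the elements of $Y$ of degree at most $n$ give a basis of the subspace of $N^+/(N^+)^2$ spanned by the elements of $X$ of degree at most $n$. Then $Y$ gives a basis of $N^+/(N^+)^2$. In particular it is finite if $N$ is finitely generated.

Assume that $F_{n-1}N$ lies in the subalgebra generated by $Y$, and let $x\in X$ have degree $n$. Subtracting from $x$ a linear combination of elements of $Y$, we get an element of $(N^+)^2\cap F_nN$. By the first paragraph, this is a sum of products of elements of $F_{n-1}N$. So $x$, and hence all of $F_nN$, lies in the subalgebra generated by $Y$. Therefore $Y$ generates $N$.

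The surjection $N^{(Y)}\to N^+$ splits, and it becomes bijective on applying $K\ot_N-$. Its kernel $M$ thus satisfies $M=N^+M$, so that $M\subseteq\bigcap_j(N^+)^jN^{(Y)}=0$. Hence $N=K\oplus\bigoplus_{y\in Y}Ny$. By induction on the length, the words in $Y$ are linearly independent.
\end{proof}

To treat the remaining Hopf subalgebras we pass to bimodules. Write $\overline N=N/K$.

\begin{lemma}\label{hochschild}
Let $N\subseteq H$ be a Hopf subalgebra, let $M$ be a filtered $N$-bimodule and let $f:\overline N\ot\overline N\to M$ be a Hochschild $2$-cocycle of degree at most $c$. Then $f$ is the coboundary of a linear map $\overline N\to M$ of degree at most $c+e$.
\end{lemma}

\begin{proof}
For a left module $W$, make $W\ot N$ a bimodule by $a(w\ot b)b'=a_1w\ot a_2bb'$. The map $a\ot b\mapsto a_1\ot a_2b$ identifies the free bimodule $N\ot N$ with the bimodule obtained from $W=N$. This map and its inverse $a\ot b\mapsto a_1\ot S(a_2)b$ have degree at most $0$. Hence $-\ot N$ sends filtered free modules to filtered free bimodules. The same map identifies the kernel $\Omega$ of the multiplication with $N^+\ot N$. Tensoring the maps of Lemma \ref{control} with $N$, we find that every strict surjection of bimodules onto $\Omega$ has a section of degree at most $e$.

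Consider the normalized bar resolution, with terms $\mathcal B_j=N\ot\overline N^{\ot j}\ot N$ and differentials $\partial_j$. Its terms are filtered free. Its standard contraction has degree at most $0$, so each $\partial_j$ is a strict surjection onto its image. Let $\theta$ be a section of $\partial_1:\mathcal B_1\to\Omega$ of degree at most $e$. Then $\Id-\theta\partial_1=\partial_2\lambda$ for a bimodule map $\lambda:\mathcal B_1\to\mathcal B_2$ of degree at most $e$.

Regard $f$ as a bimodule map $\mathcal B_2\to M$ with $f\partial_3=0$. The map $\lambda\partial_2-\Id$ takes values in $\ker\partial_2=\operatorname{Im}\partial_3$. Hence $f=(f\lambda)\partial_2$, and $f\lambda$ is the required cochain.
\end{proof}

\begin{proposition}\label{retract}
Let $N\subseteq H$ be a Hopf subalgebra and let $B$ be the subalgebra generated by $F_{2e}N$. Write $N^+=B^+\oplus W$ as vector spaces, and let $P=B*T(W)$ be the free product of $B$ with the tensor algebra of $W$. Then the natural algebra map $\pi:P\to N$ has a section that is an algebra map.
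\end{proposition}

\begin{proof}
We use the lifting construction of \cite{CQ}, keeping track of degrees. Let $\Omega^j=N\ot\overline N^{\ot j}$ be the space of noncommutative $j$-forms $a_0\,da_1\cdots da_j$. The product of forms and the differential $d$ have degree at most $0$. The even forms are an algebra for the Fedosov product
\[
\xi\circ\eta=\xi\eta-d\xi\,d\eta .
\]
Let $\sigma:N=B\oplus W\to P$ be the obvious linear section of $\pi$, and put $\omega(a,b)=\sigma(ab)-\sigma(a)\sigma(b)$. By \cite[\S1]{CQ}, the formula
\[
\sigma_*(a_0\,da_1\cdots da_{2n})=\sigma(a_0)\,\omega(a_1,a_2)\cdots\omega(a_{2n-1},a_{2n})
\]
defines an algebra map $\sigma_*:(\bigoplus_n\Omega^{2n},\circ)\to P$.

If $|a|+|b|\leq2e$, then $a,b\in B$ and $\omega(a,b)=0$. If the degrees of $a_1,\dots,a_{2n}$ add up to less than $n(2e+1)$, then some pair $(a_{2i-1},a_{2i})$ is of this kind. Consequently
\begin{equation}\label{vanish}
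\sigma_*(F_m\Omega^{2n})=0\qquad\text{for }m<n(2e+1).
\end{equation}

We construct linear maps $\varphi_n:N\to\Omega^{2n}$ with $\varphi_0=\Id$ such that, for $n\geq1$, the map $\varphi_n$ kills $1$ and has degree at most $(2n-1)e$. We require that $\Phi=\sum_n\varphi_n$ be an algebra map into $(\prod_n\Omega^{2n},\circ)$. Suppose that $\varphi_0,\dots,\varphi_{n-1}$ have been found, with sum multiplicative modulo $\prod_{i\geq n}\Omega^{2i}$. The component in $\Omega^{2n}$ of its failure to be multiplicative is
\[
f_n(a,b)=\sum_{\substack{i+j=n\\ i,j\geq1}}\varphi_i(a)\varphi_j(b)-\sum_{i+j=n-1}d\varphi_i(a)\,d\varphi_j(b).
\]
By associativity, $f_n$ is a normalized Hochschild cocycle. It has degree at most $(2n-2)e$. Lemma \ref{hochschild} provides $\varphi_n$, of degree at most $(2n-1)e$, such that
\[
\varphi_n(ab)=a\varphi_n(b)+\varphi_n(a)b+f_n(a,b).
\]
This completes the induction.

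By (\ref{vanish}), $\sigma_*\varphi_n(a)=0$ for $n>|a|$. So $\iota(a)=\sum_n\sigma_*\varphi_n(a)$ is a finite sum in $P$. To see that $\iota$ is multiplicative, fix $a,b$ and $r\geq|a|+|b|$, and put $\Phi_r=\sum_{n\leq r}\varphi_n$. The form $\Phi_r(a)\circ\Phi_r(b)-\Phi_r(ab)$ has nonzero components only in the spaces $\Omega^{2n}$ with $n>r$. Such a component has degree at most $|a|+|b|+2ne<n(2e+1)$, so $\sigma_*$ kills it. Hence $\iota(a)\iota(b)=\iota(ab)$. Finally, $\iota(1)=1$, and $\pi\iota=\Id$ because $\pi\omega=0$.
\end{proof}

\section{Detecting Hopf subalgebras by characters}\label{sec:separate}

\begin{definitions}
A Hopf algebra $N$ is \emph{residually nilpotent} if $\bigcap_n(N^+)^n=0$. It is \emph{residually triangular} if it has an ideal $\jj$ such that $N/\jj$ is a finite product of copies of $K$ and $\bigcap_n\jj^n=0$.

We call a Hopf algebra $A$ \emph{rigid} if $A\neq K$, $A$ is finitely generated and $A^+=(A^+)^2$. By analogy with groups, we call $N$ \emph{locally indicable} if it has no rigid Hopf subalgebra.
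\end{definitions}

\begin{noname}\label{length}
For a Hopf subalgebra $N\subseteq H$, put $\ell(N)=\dim F_{2e}N$ and let $B(N)$ be the subalgebra generated by $F_{2e}N$. Then $B(N)$ is admissible, and every proper Hopf subalgebra $B'$ of $B(N)$ satisfies $\ell(B')<\ell(N)$. The proofs below are inductions on $\ell$.
\end{noname}

\begin{lemma}\label{transfer}
Let $N\subseteq H$ be a Hopf subalgebra.

1) If $B(N)$ is residually triangular, or residually nilpotent, then so is $N$.

2) If $N$ is residually triangular and $A\subseteq N$ is a rigid Hopf subalgebra, then some character of $N$ is nontrivial on $A$.
\end{lemma}

\begin{proof}
1) Keep the notation of Proposition \ref{retract}, with section $\iota$. Let $\jj\subseteq B$ be an ideal as in the definition, and let $J$ be the ideal of $P$ generated by $\jj$ and $W$. Then $P/J=B/\jj$. The algebra $P$ is graded, with components $P_d=B\ot(W\ot B)^{\ot d}$, and $J$ is a graded ideal. If $n\geq d+(d+1)r$, then $J^n\cap P_d$ has zero image in $(B/\jj^r)\ot(W\ot B/\jj^r)^{\ot d}$. On the other hand, a nonzero tensor involves only a finite dimensional subspace of $B$, so it has nonzero image for large $r$. Hence $\bigcap_nJ^n=0$.

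The ideal $\iota^{-1}(J)$ shows that $N$ is residually triangular. If $\jj=B^+$, then $J=\ker(\eps\pi)$ and $\iota^{-1}(J)=N^+$.

2) Otherwise $A^+\subseteq\jj$, and so $A^+=(A^+)^n\subseteq\jj^n$ for all $n$. This contradicts $A\neq K$.
\end{proof}

\begin{proposition}\label{nilpotent}
Every finitely generated locally indicable Hopf subalgebra $N\subseteq H$ is residually nilpotent.
\end{proposition}

\begin{proof}
We use induction on $\ell(N)$. By Lemma \ref{transfer}, it suffices to treat $B=B(N)$, and we may assume $B\neq K$. Then $B^+\neq(B^+)^2$. The coordinate algebra $Q$ of the Frobenius kernel of $\X(B)$ is therefore a nontrivial finite dimensional local Hopf quotient of $B$.

The Hopf kernel $B'$ of $B\to Q$ is finitely generated, locally indicable and proper. By induction it is residually nilpotent. Since $Q$ is local, $(B^+)^r\subseteq B'^+B$ for some $r$. By \ref{kernels}, $(B'^+B)^n=(B'^+)^nB$. These ideals have zero intersection, because $B$ is free over $B'$.
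\end{proof}

The next lemma uses the following case of \cite[Exp. XVII, Th\'eor\`eme 5.1.1]{SGA}. Let $D$ be a diagonalizable algebraic group scheme acting on a smooth connected unipotent group $G$ over the algebraically closed field $K$. Then any two complements to $G$ in $G\rtimes D$ are conjugate by an element of $G(K)$.

\begin{lemma}\label{extend}
Let $B$ be admissible, let $\Gamma$ be a group of characters of $B$ of order $p$, and put $B'=B_\Gamma$. Then every connected component of $\X(B')$ contains the restriction of a character of $B$.
\end{lemma}

\begin{proof}
Put $Q=K^\Gamma$. Since $B$ is cocommutative, its adjoint action on $B'$ descends to $B'^{\ab}$ and respects both the multiplication and the comultiplication. The subalgebra $B'$ acts trivially on $B'^{\ab}$, so the action factors through $Q$. A $Q$-module is the same as a $\Gamma$-graded space, that is, a representation of $D=\operatorname{Spec}K\Gamma\simeq\mu_p$. We obtain an action of $D$ on $\X=\X(B')$ by group automorphisms.

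Let $\chi\in\X(K)$, and let $\X^0$ be the identity component. The connected group $D$ acts trivially on $\X/\X^0$. Hence the subgroup $\chi D\chi^{-1}$ of $\X\rtimes D$ is a complement to $\X^0$ in $\X^0\rtimes D$. By the theorem just quoted, it equals $\gamma D\gamma^{-1}$ for some $\gamma\in\X^0(K)$. Then $\psi=\gamma^{-1}\chi$ normalizes $D$. Its commutators with $D$ lie in $\X\cap D=1$, so it is fixed by $D$. Thus $\psi$ lies in the component of $\chi$ and satisfies
\[
\psi(b\rhd y)=\eps(b)\psi(y)\qquad(b\in B,\ y\in B').
\]

It remains to extend $\psi$ to $B$. Let $\mathfrak m=\ker\psi$. The identity $by=(b_1\rhd y)b_2$ shows that $\mathfrak mB$ is an ideal of $B$. By \ref{kernels}, $R=B/\mathfrak mB$ is a $Q$-comodule algebra, isomorphic to $Q$ as a comodule. Write $Q=K[x]/(x^p-x)$ with $x$ primitive. The coinvariants of $R$ are the scalars, so there is $z\in R$ whose coaction is $z\ot1+1\ot x$. Applying the coaction, we see that $1,z,\dots,z^{p-1}$ are linearly independent. As $\dim R=p$, the algebra $R$ is commutative and has a character. The resulting character of $B$ kills $\mathfrak m$, so it extends $\psi$.
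\end{proof}

\begin{proposition}\label{triangular}
Every finitely generated Hopf subalgebra $N\subseteq H$ is residually triangular.
\end{proposition}

\begin{proof}
We use induction on $\ell(N)$. Again it suffices to treat $B=B(N)$, and we may assume $B\neq K$. By Proposition \ref{onechar}, $B$ has a group $\Gamma$ of characters of order $p$. By induction, $B'=B_\Gamma$ is residually triangular.

Let $A\subseteq B$ be a rigid Hopf subalgebra, so that $\X(A)$ is finite. We claim that the restriction map $\X(B)\to\X(A)$ is nontrivial. If $A\not\subseteq B'$, an element of $\Gamma$ is nontrivial on $A$. If $A\subseteq B'$, then $\X(B')\to\X(A)$ is nontrivial by Lemma \ref{transfer}. This map is constant on connected components, so the claim follows from Lemma \ref{extend}.

The characters of $B$ form an abelian torsion group. Hence there is a finite subgroup $\Lambda$ meeting every component of $\X(B)$. For every rigid $A\subseteq B$, the map $\X(B)\to\X(A)$ is nontrivial and constant on components, so it is nontrivial on $\Lambda$. Thus $A\not\subseteq B_\Lambda$.

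Therefore $B_\Lambda$ is locally indicable, and it is residually nilpotent by Proposition \ref{nilpotent}. The ideal $\jj=B_\Lambda^+B$ satisfies $B/\jj=K^\Lambda$ and $\bigcap_n\jj^n=\bigcap_n(B_\Lambda^+)^nB=0$.
\end{proof}

\begin{proposition}\label{detect}
Let $N\subseteq H$ be a finitely generated Hopf subalgebra with $\ell(N)>1$. Then some character of $N$ is nontrivial on $F_{2e}N$.
\end{proposition}

\begin{proof}
Suppose first that $B(N)$ contains a rigid Hopf subalgebra. By Proposition \ref{triangular} and Lemma \ref{transfer}, some character of $N$ is nontrivial on it. This character is then nontrivial on the generating subspace $F_{2e}N$ of $B(N)$.

Otherwise $B(N)$ is locally indicable. By Proposition \ref{nilpotent} and Lemma \ref{transfer}, $N$ is residually nilpotent. Put $I=N^+$ and $E=I\cap F_{2e}N\neq0$, and let $j$ be the largest integer with $E\subseteq I^j$.

Assume $j\geq2$ and take $a\in E$. In each nonzero term $s_x(a)x$ of (\ref{fox}), both factors lie in $I$ and their degrees add up to at most $3e$. One of them thus lies in $E\subseteq I^j$. So $a\in I^{j+1}$, contrary to the choice of $j$.

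Hence some $a\in E$ is not in $I^2$. All commutators of $N$ lie in $I^2$, so $a$ has nonzero image in the reduced algebra $N^{\ab}$. By the Nullstellensatz there is a character $\chi$ with $\chi(a)\neq0=\eps(a)$.
\end{proof}

\section{Formal smoothness and virtual freeness}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{main}
Let $H$ be a finitely generated connected cocommutative Hopf algebra over an algebraically closed field $K$ of characteristic $p>0$. Then the conditions below are equivalent.

$(a)$ $H$ is formally smooth.

$(b)$ $H$ is hereditary.

$(c)$ There are Hopf subalgebras $H=H_0\supseteq H_1\supseteq\cdots\supseteq H_n$ such that each $H_{i+1}$ is the Hopf kernel of a surjection $H_i\to K^{\Z/p\Z}$, and $H_n$ is a free algebra of finite rank.

$(d)$ $H$ is a separable extension of a Hopf subalgebra that is free as an algebra.

\noindent In $(c)$, $H$ is a free $H_n$-module of rank $p^n$.
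\end{theorem}

\begin{proof}
$(a)\Leftrightarrow(b)$ was recalled in \ref{fs}.

$(a)\Rightarrow(c)$ Choose a filtration as in \ref{filtration}, and $e$ as in Lemma \ref{control}. Let $N\subseteq H$ be a finitely generated Hopf subalgebra with $\ell(N)>1$. By Proposition \ref{detect}, there is a character $\chi$ of $N$ that is nontrivial on $F_{2e}N$. Let $p^r$ be its order, and let $\Gamma$ be the group of order $p$ generated by $\chi^{p^{r-1}}$.

Either $\ell(N_\Gamma)<\ell(N)$, or $F_{2e}N_\Gamma=F_{2e}N$. In the second case, the restriction of $\chi$ to $N_\Gamma$ is still nontrivial on this subspace, and its order divides $p^{r-1}$. So at most $r$ steps of the kind allowed in $(c)$ lead from $N$ to a finitely generated Hopf subalgebra with smaller $\ell$.

Starting from $H$, we reach in finitely many steps a finitely generated $H_n$ with $F_{2e}H_n=K$. It is a free algebra of finite rank by Proposition \ref{free}.

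$(c)\Rightarrow(d)$ follows from Lemma \ref{maschke} and the transitivity of separability.

$(d)\Rightarrow(a)$ follows from Lemma \ref{maschke}, since free algebras are formally smooth.

The last assertion follows from \ref{kernels}.
\end{proof}

\begin{noname}\label{pbw}\textbf{Enveloping algebras.}
Let $H=u(L)$ be admissible, and take $C=K\oplus V$ in \ref{filtration}, where $V\subseteq L$ is a finite dimensional generating subspace. Let $M\subseteq L$ be a restricted subalgebra. Choose a basis $X$ of $M$ adapted to the induced filtration, and extend it to an ordered adapted basis of $L$.

Give each ordered monomial in this basis, with exponents less than $p$, the sum of the degrees of its factors as its weight. The monomials of weight at most $n$ lie in $F_nH$. They also span it: the straightening process does not increase weights, and $V$ lies in weight one. By the Poincar\'e--Birkhoff--Witt theorem, $F_nu(M)$ is then spanned by the monomials in $X$ of weight at most $n$. So the leading terms of $X$ generate $\gr u(M)$.

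If $F_eu(M)=K$, Proposition \ref{free} gives $u(M)=K\langle Y\rangle$ with $Y\subseteq M$. Taking primitive elements, we see that $M$ is the free restricted Lie algebra on $Y$.

The same argument, with no bound on the exponents, applies to a Lie subalgebra $\mathfrak h\subseteq\g$ when $H=U(\g)$ is admissible and $V\subseteq\g$. If $F_eU(\mathfrak h)=K$, it gives $U(\mathfrak h)=K\langle Y\rangle$ with $Y\subseteq\mathfrak h$. The free Lie algebra generated by $Y$ has the same enveloping algebra as $\mathfrak h$, so it equals $\mathfrak h$.
\end{noname}

\begin{theorem}\label{restricted}
Let $L$ be a finitely generated restricted Lie algebra over an algebraically closed field of characteristic $p>0$. Then the conditions below are equivalent.

$(a)$ $L$ has restricted cohomological dimension at most one.

$(b)$ There are restricted subalgebras $L=L_0\supseteq L_1\supseteq\cdots\supseteq L_n$ such that each $L_{i+1}$ is a restricted ideal of $L_i$, each $L_i/L_{i+1}$ is a one dimensional torus, and $L_n$ is a free restricted Lie algebra of finite rank.

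\noindent When they hold, $L$ has a restricted ideal of finite codimension that is a free restricted Lie algebra.
\end{theorem}

\begin{proof}
A one dimensional torus is spanned by an element $x$ with $x^{[p]}=x$, so its restricted enveloping algebra is $K^{\Z/p\Z}$. Surjections $u(M)\to K^{\Z/p\Z}$ correspond to restricted surjections $M\to Kx$. The Hopf kernel of the former is the restricted enveloping algebra of the kernel of the latter. Thus $(b)\Rightarrow(a)$ follows from Theorem \ref{main}.

$(a)\Rightarrow(b)$ Run the proof of Theorem \ref{main} for $H=u(L)$, with the filtration of \ref{pbw}. It produces $H_i=u(L_i)$, for a series of the required form with $F_eu(L_n)=K$. By \ref{pbw}, $L_n$ is free of finite rank.

For the last assertion, let $M$ be the kernel of the action of $L$ on the finite dimensional module $u(L)/u(L)L_n$. It is a restricted ideal of finite codimension, contained in $L_n$. Hence $F_eu(M)=K$, and $M$ is free by \ref{pbw}.
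\end{proof}

\begin{corollary}\label{ordinary}
Over an algebraically closed field of characteristic $p>0$, every finitely generated Lie algebra $\g$ of cohomological dimension one has a free Lie subalgebra of finite codimension.
\end{corollary}

\begin{proof}
Run the proof of Theorem \ref{main} for $H=U(\g)$, with the filtration of \ref{pbw}, and put $\mathfrak h=\g\cap H_n$. The primitive elements of $K^{\Z/p\Z}$ form a line, so $\g\cap H_{i+1}$ has codimension at most one in $\g\cap H_i$. Thus $\mathfrak h$ has codimension at most $n$. Since $U(\mathfrak h)\subseteq H_n$, we have $F_eU(\mathfrak h)=K$, and $\mathfrak h$ is free by \ref{pbw}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $\Gamma$ and $\Gamma'$ be finite abelian $p$-groups. The free product
\[
H=K^\Gamma*K^{\Gamma'}*K\langle x_1,\dots,x_r\rangle,
\]
with the $x_i$ primitive, is admissible, since the lifting property passes to free products. If $\Gamma=\Z/p^2\Z$, the Hopf quotient $K^\Gamma$ has only a line of primitive elements and is not generated by them. Hence $H$ is not generated by primitive elements either. So Theorem \ref{main} covers Hopf algebras that are not enveloping algebras.
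\end{example}

\begin{example}\label{torus}
Finite generation is necessary. Let $T$ be the abelian restricted Lie algebra with basis $t_1,t_2,\dots$ and $t_i^{[p]}=t_i$. Then $u(T)$ is the algebra of locally constant functions on $\mathbb F_p^{\mathbb N}$. Its augmentation ideal consists of the functions vanishing at the origin. This ideal is not finitely generated, but it is generated by a sequence of orthogonal idempotents. So it is projective and is not a direct summand of $u(T)$. Thus $T$ has restricted cohomological dimension one.

Every element of $u(T)$ is algebraic over $K$. Hence the only free restricted subalgebra of $T$ is $0$, which has infinite codimension. In particular, the conjecture of \cite{Zu} fails for algebras that are not finitely generated.
\end{example}

\begin{remark}\label{split}
The extensions in a series as in Theorem \ref{restricted} need not split. For instance, the free restricted Lie algebra on $x$ maps onto a one dimensional torus, with kernel freely generated by $x^{[p]}-x$, but it contains no nonzero torus. The conjecture of \cite{Zu} is written in terms of iterated semidirect products. Theorem \ref{restricted} establishes it, for finitely generated algebras, with arbitrary extensions in place of semidirect products. Our argument does not decide whether a series with split extensions always exists. In particular, it does not decide whether a finitely generated restricted Lie algebra of restricted cohomological dimension one with no nonzero torus is itself free.
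\end{remark}

\end{document}
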